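\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EnumClo}{\textsc{EnumClosure}}
\newcommand{\DelayP}{\mathsf{DelayP}}
\newcommand{\IncP}{\mathsf{IncP}}
\newcommand{\zero}{\mathbf{0}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Polynomial delay for closures stops at the Boolean domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mary and Strozecki proved that the closure of a set of Boolean vectors under fixed
coordinatewise operations can be listed with polynomial delay, and they left larger
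domains open. We show that their theorem fails as soon as a third value is allowed.
Under the Exponential Time Hypothesis, there are operations of arity $t$ on three
elements for which listing a closure of size $k$ requires time $k^{\Omega(t)}$,
even up to polynomial factors in the input size. Naive saturation takes time $k^t$,
so the exponent has the right order. Under the Strong Exponential Time Hypothesis,
the exponent $t$ itself is optimal over general finite domains. In particular, two
commutative and associative operations can require almost quadratic time, although
each of them alone has polynomial delay. We also study the minimal elements of a
vector space, that is, the circuits of a linear matroid. We do not decide whether
they can be listed with polynomial delay. We show that a list of circuits can be
extended, or certified complete, in randomized time linear in its length, and that
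the circuits through two given elements can be listed in randomized incremental
polynomial time.
\end{abstract}

\section{Introduction}

The running time of an enumeration algorithm is measured against the number of
solutions as well as the size of the input. An algorithm runs in \emph{incremental
polynomial time} if it finds the first $i$ solutions in time polynomial in $i$ and
in the input size. It has \emph{polynomial delay} if the wait for each new solution
is polynomial in the input size alone. The second guarantee is much stronger, since
it makes the total time linear in the number of solutions.

The typical incremental algorithm is \emph{saturation}: it combines known solutions
in all possible ways until nothing new appears. With operations of arity $t$, it
spends about $k^t$ steps on $k$ solutions. Mary and Strozecki~\cite{MS19} asked when
this cost can be avoided. In their framework the solutions are vectors over a finite
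domain, and a fixed set of operations acts on them coordinate by coordinate. They
obtained polynomial delay for every set of Boolean operations. On an arbitrary
domain, they obtained it in the presence of a near unanimity operation, and for a
single associative binary operation. They asked whether the last algorithm extends
to several operations or to higher arities, and when its exponential memory can be
removed.

The hardness results known in this framework concern \emph{membership} in the
closure. This problem can be NP-complete on three elements~\cite{MS19},
PSPACE-complete for semigroups~\cite{BKMS16} and EXPTIME-complete in
general~\cite{Kozik08}. Such results exclude the backtrack search, but they give no
bound on the delay. Indeed, the first two hold for associative operations, which
have polynomial delay. A lower bound on the delay needs instances which are
\emph{harder than their closure is large}.

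Lower bounds on the delay are known for some other problems which are solvable in
incremental polynomial time. Capelli and Strozecki~\cite{CS19} separated the levels
of incremental time under the Exponential Time Hypothesis (ETH), using padded
versions of satisfiability. Very recently Mary~\cite{Mary26}, building on Kobayashi,
Kurita and Wasa~\cite{KKW26}, gave conditional lower bounds which exclude polynomial
delay for the minimal transversals of hypergraphs of bounded dimension. By a
reduction of~\cite{MS19}, these bounds apply to the \emph{maximal elements} of some
Boolean closures. We know of no earlier lower bound for the closure itself.

The main theorem of this article shows that the Boolean result cannot be extended
even to three elements. Assuming ETH, there is a constant $\gamma>0$ such that, for
all large $t$, some operation of arity $t$ on $\{0,1,2\}$ has no closure algorithm
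running in time $k^{\gamma t}$ times a polynomial in the input size. Thus a third
value raises the worst exponent from $1$ to $\Theta(t)$. The operation is very close
to a Boolean one: it computes unions, and it uses the third value only to record the
outcome of a test.

We then let the domain grow. Under the Strong Exponential Time Hypothesis (SETH), no
exponent smaller than $t$ works for all operations of arity $t$. For $t=2$ the lower
bound holds for a pair of commutative and associative operations. This answers
negatively the second open problem of~\cite{MS19}, both for several operations and
for higher arities. Concerning their first open problem, we observe that removing
the exponential memory for all associative operations would give an unknown
simulation of nondeterministic linear space.

Finally, we turn to the minimal elements of a closure under addition. They are the
circuits of a linear matroid, and they can be listed by
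saturation~\cite{Seymour94,KBEGM05}. Whether polynomial delay is possible is open,
even for binary matroids~\cite{MS19}, and we do not settle this question. We prove
that the Cauchy--Binet formula tests a list of circuits for completeness in time
linear in its length. This is an obstacle to SETH lower bounds for this problem. It
also gives a randomized incremental algorithm for the circuits through two given
elements, a case for which we know of no earlier algorithm with this guarantee.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and states the hypotheses we use.
Section~\ref{sec:ternary} proves the main theorem. It defines the operation
(Section~\ref{ssec:operation}), forces each of its arguments into a prescribed role
(Section~\ref{ssec:roles}) and packs a formula into few coordinates
(Section~\ref{ssec:packing}). Section~\ref{sec:larger} treats larger domains and
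associative operations. Section~\ref{sec:circuits} is about circuits.

\section{Preliminary}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $[0]=\emptyset$. The coordinate $c$ of a vector $u$
is $u(c)$. A \emph{union} of Boolean vectors is the coordinatewise disjunction of a
nonempty set of them.

\subsection{Complexity}

Algorithms run on a random access machine, with no restriction on memory unless one
is stated. We denote by $\DelayP$ and $\IncP$ the classes of problems solvable with
polynomial delay and in incremental polynomial time.

We use ETH and SETH~\cite{IP01} in the following standard forms. They are obtained
from the sparsification lemma~\cite{IPZ01} and, for the first one, by replacing
frequent variables with copies. Here $N$ is the number of variables.

\begin{description}
\item[ETH.] There are $\delta>0$ and $\Delta$ such that no algorithm decides in time
$O(2^{\delta N})$ the satisfiability of $3$-CNF formulas in which each variable
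occurs in at most $\Delta$ clauses.
\item[SETH.] For every $\eta>0$ there are $w$ and $C\geq1$ such that no algorithm
decides in time $O(2^{(1-\eta)N})$ the satisfiability of $w$-CNF formulas with at
most $CN$ clauses.
\end{description}

Our reductions are deterministic. Hence the lower bounds extend to randomized
algorithms under the randomized versions of these hypotheses.

\subsection{Closure by operations}

Let $D$ be a finite set and let $\cF$ be a fixed finite set of operations on $D$.
They act on $D^n$ coordinatewise. For a nonempty $\cS\subseteq D^n$, the
\emph{closure} $\Cl_\cF(\cS)$ is the least superset of $\cS$ which is stable under
$\cF$. The elements of $\cS$ are the \emph{generators}. The problem $\EnumClo_\cF$
is to list $\Cl_\cF(\cS)$ without repetition. Throughout, $n$ is the number of
coordinates, $m=|\cS|$ and $k=|\Cl_\cF(\cS)|$.

\begin{definition}
The set $\cF$ \emph{admits the exponent} $c$ if some algorithm solves $\EnumClo_\cF$
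in total time $k^c(nm)^{O(1)}$.
\end{definition}

The polynomial in $nm$ is arbitrary. In particular, if $\EnumClo_\cF\in\DelayP$ then
$\cF$ admits the exponent $1$. The general upper bound is the following.

\begin{proposition}[Saturation, see~\cite{MS19}]\label{prop:saturation}
If the operations of $\cF$ have arity at most $t$, then the first $i$ elements of
the closure can be listed in time $i^t(nm)^{O(1)}$. Hence $\EnumClo_\cF\in\IncP$ and
$\cF$ admits the exponent $t$.
\end{proposition}

\begin{proof}
Store the vectors found so far in a trie and process them in order of discovery,
starting with $\cS$. To process the $j$th vector, output it and apply the operations
to the tuples of the first $j$ vectors in which it occurs. Processing $i$ vectors
involves $O(i^t)$ tuples.
\end{proof}

\section{The Ternary Domain}\label{sec:ternary}

This section is devoted to the main theorem.

\begin{theorem}\label{th:main}
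Assume ETH. There is $\gamma>0$ such that, for every sufficiently large $t$, there
is an operation $f$ of arity $t$ on $\{0,1,2\}$ for which $\{f\}$ does not admit the
exponent $\gamma t$.
\end{theorem}

The only bound we use on the size of the closure is $k\leq3^n$. The task is
therefore to encode a formula with $N$ variables by vectors with only $O(N/t)$
coordinates. A single vector cannot hold an assignment. Instead, the assignment is
spread over the $t$ arguments of one application of $f$, and each coordinate checks
$\Theta(t)$ clauses at once. Placing many constraints on one position is in the
spirit of the lower bounds of Marx~\cite{Marx10} for constraint satisfaction. The
difficulty here is that $f$ is the same on all coordinates and may be applied to any
vectors of the closure, including its own results.

\subsection{An operation which cannot be iterated}\label{ssec:operation}

Let $P$ be a function from the subsets of $[s]$ to $\{0,1\}$. We define an operation
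of arity $s+2$ on $\{0,1,2\}$ by
\[
f_P(y,z,x_1,\dots,x_s)=
\begin{cases}
1 & \text{if } y=1 \text{ or } z=1,\\
2P(\{i \mid x_i=1\}) & \text{otherwise.}
\end{cases}
\]
Given Boolean vectors $u_1,\dots,u_s$, their \emph{pattern} at the coordinate $c$ is
the set $\{i\mid u_i(c)=1\}$.

\begin{lemma}\label{lem:once}
Let $\cS\subseteq\{0,1\}^n$ contain $\zero$, and let $\beta\in\{0,1\}^n$ be nonzero.
Then $2\beta\in\Cl_{\{f_P\}}(\cS)$ if and only if there are unions $u_1,\dots,u_s$
of generators whose pattern $U_c$ at each coordinate $c$ satisfies
$P(U_c)=\beta(c)$.
\end{lemma}

\begin{proof}
Let $\nu(1)=1$ and $\nu(0)=\nu(2)=0$, and apply $\nu$ to vectors coordinatewise. We
have
\[
\nu(f_P(y,z,x_1,\dots,x_s))=\nu(y)\vee\nu(z).
\]
By induction, the images under $\nu$ of the vectors of the closure are exactly the
unions of generators.

Assume that the unions $u_i$ exist, and choose $x_i$ in the closure with
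$\nu(x_i)=u_i$. Then $f_P(\zero,\zero,x_1,\dots,x_s)=2\beta$.

Conversely, assume that $2\beta$ is in the closure. It is not Boolean, so it equals
$f_P(y,z,x_1,\dots,x_s)$ for some vectors of the closure. None of its coordinates is
$1$, so the second case of the definition applies everywhere. The unions
$u_i=\nu(x_i)$ are as required.
\end{proof}

\subsection{Forcing the roles of the arguments}\label{ssec:roles}

Lemma~\ref{lem:once} lets each $u_i$ be any union of generators. We will give each
nonzero generator a \emph{type} in $[s]$, and we want $u_i$ to use only generators
of type $i$. We show that $O(s)$ extra coordinates are enough to enforce this. To do
so we fix the value of $P$ on some sets, which we call \emph{reserved}. Assume that
$s\geq4$.
\begin{itemize}
\item We set $P(\emptyset)=0$, and $P(U)=|U|\bmod2$ when $|U|\geq s-1$.
\item For $1\leq j\leq s-2$, we set $P([j])=j\bmod2$.
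\item For $1\leq j\leq s-2$ and $j<p\leq s$, we set
$P([j-1]\cup\{p\})=(j-1)\bmod2$.
\end{itemize}
No set receives two values, and $P([j])=j\bmod2$ for all $0\leq j\leq s$. The
\emph{test sets} are the sets $[j]$ for $j\in[s]$ and the sets $[s]\setminus\{i\}$
for $i\in[s-2]$. They are all reserved.

\begin{lemma}\label{lem:roles}
Let $T_1,\dots,T_s\subseteq[s]$, and let
$\varphi(U)=\{i\mid T_i\cap U\neq\emptyset\}$. Assume that $P(\varphi(U))=P(U)$ for
every test set $U$. Then $T_i=\{i\}$ for all $i\leq s-2$, and
$T_{s-1},T_s\subseteq\{s-1,s\}$.
\end{lemma}

\begin{proof}
The sets $\emptyset=\varphi([0]),\varphi([1]),\dots,\varphi([s])$ form a chain along
which $P$ alternates. Thus every inclusion is strict, and $|\varphi([j])|=j$ for all
$j$.

We prove by induction that $\varphi([j])=[j]$ for $j\leq s-2$. If
$\varphi([j-1])=[j-1]$, then $\varphi([j])=[j-1]\cup\{p\}$ for some $p\geq j$. Since
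$P$ takes the value $j\bmod2$ on this set, we must have $p=j$.

For $i\leq s-2$, it follows that $T_i$ meets $[i]$ but not $[i-1]$, so $i\in T_i$.
The sets $T_{s-1}$ and $T_s$ do not meet $[s-2]$, and they are nonempty because
$\varphi([s])=[s]$.

Now fix $i\leq s-2$. We have just seen that every $T_{i'}$ with $i'\neq i$ contains
an element other than $i$. Hence $\varphi([s]\setminus\{i\})$ is either
$[s]\setminus\{i\}$ or $[s]$. These two sets have different values under $P$, so it
is the first one. This means that $T_i\subseteq\{i\}$.
\end{proof}

\subsection{Packing a formula}\label{ssec:packing}

A \emph{constraint} is a condition $(x,y,z)\in Q$, where $x,y,z$ are Boolean
variables and $Q\subseteq\{0,1\}^3$ is nonempty. Let $q$ be a positive integer, and
suppose that the variables are partitioned into $3q$ \emph{blocks} $V_{\sigma,j}$,
with $\sigma\in[3]$ and $j\in\mathbb{Z}_q$. For $a,b\in\mathbb{Z}_q$, a
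\emph{bundle} with \emph{label} $(Q,a,b)$ is a set of $q$ constraints
\[
(x_j,y_j,z_j)\in Q,\qquad x_j\in V_{1,j},\quad y_j\in V_{2,j+a},\quad
z_j\in V_{3,j+b},\qquad j\in\mathbb{Z}_q .
\]
A bundle involves exactly one variable of each block, and its label can be written
with $8+2\lceil\log_2q\rceil$ bits.

\begin{lemma}\label{lem:packing}
Fix $q$ and $\Delta$. Let $\phi$ be a $3$-CNF formula with $N$ variables, each of
which occurs in at most $\Delta$ clauses. One can compute in polynomial time a system
of constraints which is satisfiable if and only if $\phi$ is, a partition of its
variables into blocks, and a partition of its constraints into at most
$(\Delta+1)N/q+O(\sqrt N)$ bundles.
\end{lemma}

\begin{proof}
Write each clause with exactly three literals, repeating a literal if necessary.
Replace each variable $x$ by three copies $x^1,x^2,x^3$, with the constraint
$x^1=x^2=x^3$. Turn each clause into a constraint whose $\sigma$th literal uses the
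$\sigma$th copy of its variable. This gives $M\leq(\Delta+1)N$ constraints, and each
copy occurs in at most $\Delta+1$ of them. Let $M_Q$ be the number of constraints
with relation $Q$.

Put each copy $x^\sigma$ in a block $V_{\sigma,j}$, where $j$ is chosen uniformly
and independently. For a relation $Q$ and a triple $(j_1,j_2,j_3)$, let
$X_{Q,j_1,j_2,j_3}$ count the constraints with relation $Q$ whose variables lie in
$V_{1,j_1}$, $V_{2,j_2}$ and $V_{3,j_3}$. Its mean is $M_Q/q^3$. Its variance is at
most $3(\Delta+1)M$, because a constraint shares a variable with at most
$3(\Delta+1)$ constraints. There is a constant number of counters, so
\[
\mathbb{E}\Bigl[\ \sum_{Q,j_1,j_2,j_3}
\bigl(X_{Q,j_1,j_2,j_3}-M_Q/q^3\bigr)^2\Bigr]=O(N).
\]
Once expanded, this sum has polynomially many terms, and each depends on at most six
random choices. The method of conditional expectations thus finds in polynomial time
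a partition for which the sum is $O(N)$. For this partition, every counter is at
most $M_Q/q^3+O(\sqrt N)$.

For each label $(Q,a,b)$, add constraints with relation $Q$ on fresh variables until
the $q$ counters $X_{Q,j,j+a,j+b}$ are all equal to the largest of them. This does
not change satisfiability, since $Q$ is nonempty. The constraints with these
counters can now be split into bundles with label $(Q,a,b)$. The total number of
bundles is at most
$\sum_Q q^2\bigl(M_Q/q^3+O(\sqrt N)\bigr)=M/q+O(\sqrt N)$.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\delta$ and $\Delta$ be given by ETH. Set $s=t-2$, $q=\lceil t/4\rceil$ and
$\ell=8+2\lceil\log_2q\rceil$. We take $t$ large enough to have $3+\ell+3q\leq s-2$.
In $\{4,\dots,s-2\}$, we choose $\ell$ \emph{label positions} and $3q$ other
positions, one for each block.

\smallskip\noindent\emph{The operation.}
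On reserved sets, $P$ is defined as in Section~\ref{ssec:roles}. A set $U$ is
\emph{regular} if it contains $2$ and $3$ but neither $1$ nor $s$. Regular sets are
not reserved, because a reserved set which avoids $1$ has at most one element or
contains $s$. For a regular set $U$, we let $P(U)=1$ if both of the following hold.
\begin{itemize}
\item The trace of $U$ on the label positions encodes a label $(Q,a,b)$.
\item For each $j\in\mathbb{Z}_q$, the three bits which tell whether $U$ contains
the positions of $V_{1,j}$, $V_{2,j+a}$ and $V_{3,j+b}$ form a triple of $Q$.
\end{itemize}
In all remaining cases $P(U)=0$. We take $f=f_P$, which has arity $t$ and depends
only on $t$.

\smallskip\noindent\emph{The instance.}
Apply Lemma~\ref{lem:packing} to a formula $\phi$. There is one coordinate for each
test set and one for each bundle. The generators are $\zero$, a \emph{base}
generator of each type $i\in[s]$, and one generator for each variable of the system.
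The type of the latter is the position of the block of the variable.

At the coordinate of a test set $U$, a generator of type $i$ has value $1$ if and
only if $i\in U$. At the coordinate of a bundle, the values are as follows.
\begin{itemize}
\item The base generators of types $2$ and $3$ have value $1$.
\item The base generators of the label positions spell the label of the bundle.
\item The generator of a variable has value $1$ if the bundle involves that variable.
\item All other values are $0$.
\end{itemize}
Let $\beta$ be equal to $P(U)$ at each test set $U$, and to $1$ at each bundle. It is
nonzero since $P([1])=1$. We claim that $2\beta$ is in the closure if and only if
$\phi$ is satisfiable.

\smallskip\noindent\emph{From an assignment to $2\beta$.}
Given an assignment of the variables of the system, let $u_i$ be the union of the
base generator of type $i$ and of the generators of type $i$ of the true variables.
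The pattern at a test set $U$ is $U$ itself. The pattern at a bundle is regular and
encodes the label of the bundle. It contains the position of a block exactly when
the variable of this block involved in the bundle is true. Hence $P$ has value $1$
on this pattern if and only if the assignment satisfies all the constraints of the
bundle. By Lemma~\ref{lem:once}, a satisfying assignment puts $2\beta$ in the
closure.

\smallskip\noindent\emph{From $2\beta$ to an assignment.}
Let $u_1,\dots,u_s$ be the unions given by Lemma~\ref{lem:once}. For each $u_i$, fix
a set of generators of which it is the union, and let $T_i$ be the set of the types
of those which are nonzero. The pattern at a test set $U$ is
$\{i\mid T_i\cap U\neq\emptyset\}$, so Lemma~\ref{lem:roles} applies. It has three
consequences.
\begin{itemize}
\item The vectors $u_{s-1}$ and $u_s$ vanish at all bundles.
\item If $i\leq s-2$ is not the position of a block, then $u_i$ is the base
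generator of type $i$.
\item If $i$ is the position of a block, then $u_i$ uses only generators of type $i$.
\end{itemize}
Declare a variable true when its generator is used. At each bundle, the pattern is
then the one that the previous paragraph associates with this assignment. Since $P$
has value $1$ on it, all constraints are satisfied. This proves the claim.

\smallskip\noindent\emph{Running time.}
The instance has $m=O(N)$ generators and $n\leq4(\Delta+1)N/t+O(\sqrt N)$
coordinates. Let $\gamma=\delta/(8(\Delta+1))$ and suppose that $\{f\}$ admits the
exponent $\gamma t$. Since $k\leq3^n$, listing the closure and looking for $2\beta$
decides $\phi$ in time
\[
3^{\gamma tn}N^{O(1)}\leq3^{\delta N/2+O(\sqrt N)}=O(2^{\delta N}).
\]
This contradicts ETH.
\end{proof}

Together with Proposition~\ref{prop:saturation}, the theorem shows that the optimal
exponents of ternary operations are finite but unbounded.

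\begin{corollary}
Assume ETH. There is an operation $f$ on three elements such that
$\EnumClo_{\{f\}}$ is in $\IncP$ but not in $\DelayP$. More generally, no exponent
is admitted by all operations on three elements.
\end{corollary}

The arity needed in this corollary depends on the constants in ETH.

\begin{openproblem}
Is $\EnumClo_{\{f\}}$ in $\DelayP$ for every \emph{binary} operation $f$ on three
elements?
\end{openproblem}

\section{Larger Domains}\label{sec:larger}

We now allow any finite domain. This lets us determine the worst exponent for each
arity, and locate the limits of the algorithm of~\cite{MS19} for associative
operations.

\subsection{Saturation is optimal}

We use the split-and-list method of Williams~\cite{Williams05}. Used directly, it
would give one coordinate to each clause, and the closure could contain a different
vector for each set of satisfied clauses. We avoid this by testing many clauses in
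each coordinate. An operation is \emph{symmetric} if its value does not depend on
the order of its arguments.

\begin{theorem}\label{th:seth}
Assume SETH, and let $t\geq2$ and $0<\varepsilon<1$. There is a finite domain with a
semilattice operation $\sqcup$ and a symmetric operation $\chi$ of arity $t$ such
that $\{\sqcup,\chi\}$ does not admit the exponent $t-\varepsilon$. For $t=2$, the
operation $\chi$ is associative. The same lower bound holds for a single symmetric
operation of arity $t$.
\end{theorem}

\begin{proof}
Let $w$ and $C$ be given by SETH for $\eta=\varepsilon/(2t)$. Set $r=\lceil Ct\rceil$
and $s=rw$. The domain consists of two symbols $\top,\bot$ and of the triples
$(j,Q,b)$ with $j\in[t]$, $Q\subseteq\{0,1\}^s$ and $b\in\{0,1\}^s$. We define
\[
(j,Q,b)\sqcup(j,Q,b')=(j,Q,b\vee b'),\qquad \top\sqcup\top=\top,
\]
and $x\sqcup y=\bot$ in all other cases. This is the join of a disjoint union of
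lattices to which $\bot$ is added as a greatest element, so it is a semilattice
operation.

We let $\chi(x_1,\dots,x_t)=\top$ if the arguments are
$(1,Q,b_1),\dots,(t,Q,b_t)$ in some order, with $b_1\vee\dots\vee b_t\in Q$.
Otherwise its value is $\bot$. For $t=2$, every product of three elements under
$\chi$ is $\bot$, so $\chi$ is associative.

Let $\phi$ be a $w$-CNF formula with $N$ variables and at most $CN$ clauses. By
repeating literals and clauses, we may assume that it consists of $n\leq N/t+1$
groups of $r$ clauses, each with exactly $w$ literals. A group $g$ has $s$
occurrences of variables. Let $Q_g\subseteq\{0,1\}^s$ be the set of ways to give
values to these occurrences so that all the clauses of $g$ are satisfied.

Split the variables into sets $V_1,\dots,V_t$ of size at most $\lceil N/t\rceil$.
For $A\subseteq V_j$, let $v_{j,A}$ be the vector whose coordinate $g$ is
$(j,Q_g,b)$, where $b$ marks the occurrences in $g$ of the variables of $A$. The
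generators are the vectors $v_{j,A}$ with $|A|\leq1$. Since
$v_{j,A}\sqcup v_{j,A'}=v_{j,A\cup A'}$, the closure contains every $v_{j,A}$. Any
other application of $\sqcup$ or $\chi$ to these vectors or to vectors of
$\{\top,\bot\}^n$ gives a vector of $\{\top,\bot\}^n$. Therefore
\[
k\leq t\,2^{\lceil N/t\rceil}+2^n=O(2^{N/t}).
\]

Consider the vector $(\top,\dots,\top)$. The operation $\sqcup$ produces it only
from two copies of itself. So it is in the closure if and only if it equals
$\chi(v_{1,A_1},\dots,v_{t,A_t})$ for some sets $A_j\subseteq V_j$. This equality
says that $\phi$ is satisfied when the true variables are those of
$A_1\cup\dots\cup A_t$. If the exponent $t-\varepsilon$ were admitted, we could
decide $\phi$ in time $2^{(1-\varepsilon/t)N}N^{O(1)}=O(2^{(1-\eta)N})$, against
SETH.

For the last statement, let $f(x_1,\dots,x_t)$ be $x_1\sqcup\dots\sqcup x_t$ if all
the arguments are triples with the same $j$ and the same $Q$, and let it be
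$\chi(x_1,\dots,x_t)$ otherwise. On vectors $v_{j,A}$ with a common $j$, it computes
their join. On any other tuple of vectors considered above, it agrees with $\chi$ in
every coordinate. The bound on $k$ and the characterization of
$(\top,\dots,\top)$ are thus unchanged.
\end{proof}

A single associative binary operation always has polynomial delay~\cite{MS19}. The
case $t=2$ shows that neither hypothesis can be dropped.

\begin{corollary}
Assume SETH. Polynomial delay fails for some pair of commutative and associative
binary operations, and for some single commutative binary operation.
\end{corollary}

\subsection{The memory of the associative algorithm}

The algorithm of~\cite{MS19} for one associative operation stores the whole closure.
The next statement is evidence that this cannot be avoided in general, even at the
cost of a larger exponent. It adapts the simulation used by Kozen~\cite{Kozen77} for
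transformation semigroups. Its conclusion is not known to be false.

\begin{proposition}
Assume that for every associative binary operation $f$ on a finite set,
$\EnumClo_{\{f\}}$ can be solved simultaneously in time $(knm)^{O(1)}$ and space
$(nm)^{O(1)}$. Then every language in nondeterministic linear space can be decided
deterministically in time $2^{O(N)}$ and space $N^{O(1)}$ simultaneously, where $N$
is the input length.
\end{proposition}

\begin{proof}
Take a nondeterministic machine with one tape of $n=O(N)$ cells, whose head moves at
each step and whose initial state is not accepting. Let $\Gamma$ be its alphabet and
$Z$ its set of states. A configuration is a vector over
$E=(\Gamma\times(Z\cup\{-\}))\cup\{\mathrm{err}\}$, where $-$ marks the cells
without the head. Let $D$ be the set of maps from $E$ to $E$, and let $f$ be
composition.

Consider a transition which reads $a$ in state $z$, writes $a'$, enters state $z'$
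and moves from cell $i$ to an adjacent cell $i'$. We associate with it a generator
in $D^n$. Its coordinate $i$ maps $(a,z)$ to $(a',-)$. Its coordinate $i'$ maps
$(b,-)$ to $(b,z')$ for all $b\in\Gamma$. These two coordinates map everything else
to $\mathrm{err}$, and the other coordinates are the identity.

Every generator fixes $\mathrm{err}$ in each coordinate. So a product of generators
maps the initial configuration to a vector without $\mathrm{err}$ exactly when it
describes a run. We list the closure and test whether one of its elements maps the
initial configuration to an accepting one without $\mathrm{err}$. As $m=O(N)$ and
$k\leq|D|^n=2^{O(N)}$, this takes the stated time and space.
\end{proof}

\section{Minimal Elements of a Vector Space}\label{sec:circuits}

In this section $\mathbb{F}$ is a fixed finite field or the field of rationals. Let
$G$ be an $r\times n$ matrix of rank $r\geq1$ over $\mathbb{F}$, and write $\|G\|$
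for its size. A \emph{circuit} is an inclusion-minimal support of a nonzero vector
in the row space of $G$. These sets are the circuits of the matroid represented by a
matrix whose kernel is that row space. Over $\mathbb{F}_2$, they are the minimal
nonzero elements of a closure under addition.

Saturation detects that a list of circuits is incomplete by examining pairs of its
members~\cite{Seymour94,KBEGM05}. One could hope to hide a satisfying assignment
among these pairs, as in Theorem~\ref{th:seth}. We show that the pairs need not be
examined at all.

\subsection{Finding a missing circuit}

The proof uses the determinant which underlies the classical algebraic algorithms
for linear matroid intersection (see~\cite{Lovasz79}). The additional observation is
that this determinant splits into one term per circuit, and that each term is again
easy to evaluate.

\begin{theorem}\label{th:circuit}
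Let $e,e'\in[n]$, possibly equal, and let $\mathcal{C}$ be a set of circuits which
contain $e$ and $e'$. In time $(|\mathcal{C}|+1)\|G\|^{O(1)}$, a randomized
algorithm finds a circuit which contains $e$ and $e'$ and is not in $\mathcal{C}$,
or reports that there is none. It errs with probability at most $4^{-n}$. Over the
rationals and for $e=e'$, the algorithm is deterministic.
\end{theorem}

\begin{proof}
Let $g_1,\dots,g_n$ be the columns of $G$. For $I\subseteq[n]$ with $|I|=r-1$, let
$G_I$ be the submatrix on the columns in $I$, and define a vector $c_I$ by
$c_I(j)=\det(G_I\,|\,g_j)$. It belongs to the row space of $G$. It is nonzero if and
only if the columns in $I$ are independent, and then it vanishes exactly on the
columns in the hyperplane they span.

A set is a circuit if and only if its complement is the set of all columns lying in
a hyperplane spanned by columns. Hence the support of each nonzero $c_I$ is a
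circuit. Moreover, for a circuit $C$, a nonzero $c_I$ has support $C$ if and only if
$I\cap C=\emptyset$, and some $I$ has this property.

Let $d=(d_1,\dots,d_n)$ be indeterminates, and define
\[
W(d)=\sum_{|I|=r-1}c_I(e)\,c_I(e')\prod_{i\in I}d_i .
\]
The Cauchy--Binet formula, applied to $(G\,|\,g_e)\operatorname{diag}(d,1)$ and to
the transpose of $(G\,|\,g_{e'})$, gives
\[
W(d)=\det\bigl(G\operatorname{diag}(d)G^{\mathsf T}+g_eg_{e'}^{\mathsf T}\bigr)
-\det\bigl(G\operatorname{diag}(d)G^{\mathsf T}\bigr).
\]
Thus $W$ can be evaluated in polynomial time.

For a circuit $C$, let $d^C$ be obtained from $d$ by setting $d_i=0$ for all
$i\in C$. By the first two paragraphs, $W(d^C)$ is the sum of the terms of $W$ for
which $c_I$ has support $C$. Consequently, the monomials of
\[
R(d)=W(d)-\sum_{C\in\mathcal{C}}W(d^C)
\]
correspond exactly to the sets $I$ such that the support of $c_I$ is a circuit which
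contains $e$ and $e'$ and is not in $\mathcal{C}$. So $R=0$ if and only if no
circuit is missing.

Assume that $R\neq0$. Consider the variables in turn, and set each of them to zero
whenever this leaves the polynomial nonzero. At the end, every remaining variable
divides every remaining monomial. As $R$ is multilinear, the remaining variables
form one monomial. If $I$ is the set of their indices, we output the support of
$c_I$.

This procedure makes $n+1$ tests of whether a restriction of $R$ is zero. We perform
each test by evaluating at a random point, whose coordinates are drawn from a set of
$16^n$ integers or elements of an extension field. An evaluation takes time
$(|\mathcal{C}|+1)\|G\|^{O(1)}$. By the Schwartz--Zippel lemma~\cite{Schwartz80},
the total error probability is at most $n(n+1)16^{-n}\leq4^{-n}$. Over the rationals
and for $e=e'$, all the coefficients of $R$ are squares. It is then enough to
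evaluate with all remaining variables equal to $1$.
\end{proof}

There are at most $2^n$ circuits. Repeating the algorithm therefore gives the
following result.

\begin{corollary}
The circuits which contain two given elements can be listed in randomized
incremental polynomial time. The first $i$ of them are produced in time
$i^2\|G\|^{O(1)}$, and the whole list is correct with probability at least
$1-2^{-n}$.
\end{corollary}

\subsection{A limit to the lower bound method}

Applying Theorem~\ref{th:circuit} with $e=e'$ to each element tests a list of
circuits for completeness, in time linear in its length. Suppose that a reduction
wrote down, in time $2^{(1-\eta)N}$, a matrix of size $2^{o(N)}$ and a list of its
circuits which is complete exactly when a given formula is unsatisfiable. It would
then yield a randomized satisfiability algorithm running in time
$2^{(1-\eta+o(1))N}$, rather than a lower bound.

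Over the rationals, the obstacle also applies to reductions which do not know the
list, such as those of this article. The nondeterministic version of
SETH~\cite{CGIMPS16} asserts that for every $\eta>0$ there is $w$ such that the
\emph{unsatisfiability} of $w$-CNF formulas is not in nondeterministic time
$O(2^{(1-\eta)N})$.

\begin{corollary}
Assume that there is $\eta>0$ such that, for every $w$, deterministic algorithms
running in time $O(2^{(1-\eta)N})$ perform the following two tasks:
\begin{enumerate}
\item map a $w$-CNF formula to a rational matrix of size $2^{o(N)}$ which has
$O(2^{(1-\eta)N})$ circuits;
\item decide the satisfiability of the formula, given the list of these circuits.
\end{enumerate}
Then the nondeterministic version of SETH is false.
\end{corollary}

\begin{proof}
Compute the matrix and guess the list of its circuits. Check by linear algebra that
its members are distinct circuits, and check by Theorem~\ref{th:circuit} that none
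is missing. Then run the second algorithm. This certifies unsatisfiability in time
$2^{(1-\eta+o(1))N}$.
\end{proof}

Theorem~\ref{th:circuit} reads the whole list to find one more circuit, so it does
not give polynomial delay. By the amortization of~\cite{CS19}, it would be enough to
solve the following problem.

\begin{openproblem}
Given $i$ circuits of a binary matroid, can one find $i$ further circuits, or all the
remaining ones if there are fewer, in time $i\,\|G\|^{O(1)}$?
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{BKMS16}
A.~Bulatov, M.~Kozik, P.~Mayr and M.~Steindl.
The subpower membership problem for semigroups.
\emph{International Journal of Algebra and Computation}, 26(7):1435--1451, 2016.

\bibitem{CS19}
F.~Capelli and Y.~Strozecki.
Incremental delay enumeration: space and time.
\emph{Discrete Applied Mathematics}, 268:179--190, 2019.

\bibitem{CGIMPS16}
M.~Carmosino, J.~Gao, R.~Impagliazzo, I.~Mihajlin, R.~Paturi and S.~Schneider.
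Nondeterministic extensions of the Strong Exponential Time Hypothesis and
consequences for non-reducibility.
In \emph{Innovations in Theoretical Computer Science}, pages 261--270, 2016.

\bibitem{IP01}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{Journal of Computer and System Sciences}, 62(2):367--375, 2001.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

\bibitem{KBEGM05}
L.~Khachiyan, E.~Boros, K.~Elbassioni, V.~Gurvich and K.~Makino.
On the complexity of some enumeration problems for matroids.
\emph{SIAM Journal on Discrete Mathematics}, 19(4):966--984, 2005.

\bibitem{KKW26}
Y.~Kobayashi, K.~Kurita and K.~Wasa.
An ETH-based quasipolynomial lower bound for Dualization.
arXiv:2610.11473, 2026.

\bibitem{Kozen77}
D.~Kozen.
Lower bounds for natural proof systems.
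In \emph{Foundations of Computer Science}, pages 254--266, 1977.

\bibitem{Kozik08}
M.~Kozik.
A finite set of functions with an EXPTIME-complete composition problem.
\emph{Theoretical Computer Science}, 407:330--341, 2008.

\bibitem{Lovasz79}
L.~Lov\'asz.
On determinants, matchings, and random algorithms.
In \emph{Fundamentals of Computation Theory}, pages 565--574, 1979.

\bibitem{Marx10}
D.~Marx.
Can you beat treewidth?
\emph{Theory of Computing}, 6:85--112, 2010.

\bibitem{Mary26}
A.~Mary.
Lower bounds for minimal-transversal enumeration of bounded-dimension hypergraphs
and the maximum minimal hitting set problem.
arXiv:2610.28012, 2026.

\bibitem{MS19}
A.~Mary and Y.~Strozecki.
Efficient enumeration of solutions produced by closure operations.
\emph{Discrete Mathematics and Theoretical Computer Science}, 21(3), \#22, 2019.

\bibitem{Schwartz80}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
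\emph{Journal of the ACM}, 27(4):701--717, 1980.

\bibitem{Seymour94}
P.~D. Seymour.
A note on hyperplane generation.
\emph{Journal of Combinatorial Theory, Series B}, 61(1):88--91, 1994.

\bibitem{Williams05}
R.~Williams.
A new algorithm for optimal 2-constraint satisfaction and its implications.
\emph{Theoretical Computer Science}, 348:357--365, 2005.

\end{thebibliography}

\end{document}
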